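\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\per}{per}

\title{Permanents of random matrices over finite fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a uniformly random $n\times n$ matrix over a finite field $\F_q$ of odd characteristic. Hunter, Kwan and Sauermann proved that $\per(A)$ is asymptotically less likely to vanish than $\det(A)$, and that it vanishes with probability $1/q+O(1/q^3)$ for all $n\ge3$. We give a proof of less than a page: the ratio $\Pr[\per(A)\ne0]/\Pr[\det(A)\ne0]$ is nondecreasing in $n$, so it is enough to look at $3\times3$ matrices. Separately, we use the same idea to strengthen their theorem on general entry distributions.
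\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The \emph{determinant} and the \emph{permanent} of an $n\times n$ matrix $A=(a_{i,j})$ differ only in their signs:
\[
\det(A)=\sum_{\pi\in S_n}\operatorname{sign}(\pi)\prod_{i=1}^n a_{i,\pi(i)},
\qquad
\per(A)=\sum_{\pi\in S_n}\prod_{i=1}^n a_{i,\pi(i)}.
\]
For a random matrix over a finite field, the behaviour of the first is classical, and can be read off from the number of ordered bases of $\F_q^n$.

\begin{fact}\label{fact:det}
A uniformly random matrix $A\in\F_q^{n\times n}$ is invertible with probability $D_n=\prod_{i=1}^n(1-q^{-i})$. Hence, as $n\to\infty$, the probability $\Pr[\det(A)=0]$ increases to
\[
\alpha_q=1-\prod_{i=1}^\infty(1-q^{-i})>\frac1q.
\]
\end{fact}

So the determinant is biased towards zero, and in characteristic $2$ the permanent is the same function. The main theorem of Hunter, Kwan and Sauermann \cite[Theorem~1.3]{HKS} says that in odd characteristic the bias of the permanent is smaller. The purpose of this paper is to give a simpler proof of that theorem, which we state with the constants that our argument provides.

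\begin{theorem}\label{thm:main}
Let $q$ be an odd prime power and let $A\in\F_q^{n\times n}$ be uniformly random. For all $n\ge1$,
\begin{equation}\label{eq:lower}
\Pr[\per(A)=0]\ge\frac1q.
\end{equation}
For all $n\ge3$,
\begin{equation}\label{eq:separation}
\Pr[\per(A)=0]\le\alpha_q-\frac{(1-1/q)^6}{q^2},
\end{equation}
so that $\limsup_{n\to\infty}\Pr[\per(A)=0]<\alpha_q$. Also, for all $n\ge3$,
\begin{equation}\label{eq:cubic}
\Pr[\per(A)=0]\le\frac1q+\frac8{q^3}.
\end{equation}
\end{theorem}

The gap in \eqref{eq:separation} is more than $q^{-2}/12$. The proof in \cite{HKS} gives a gap of $q^{-2}/50$ for large $n$, and the constant $11$ in \eqref{eq:cubic}.

Earlier comparisons of the two functions grew out of P\'olya's permanent problem. Dolinar, Guterman, Kuzma and Orel~\cite{DGKO} counted the $3\times3$ matrices with zero permanent, and Budrevich and Guterman~\cite{BG} showed that in odd characteristic the permanent has fewer zeros than the determinant for each $n\ge3$ (see also \cite{Bas,Bud}). As explained in \cite{HKS}, the gap found in \cite{BG} disappears as $n\to\infty$.

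After \cite{HKS} appeared, Sun, Yang and Zeng~\cite{SYZ} proved that $\Pr[\per(A)=0]=1/q+O((\log n)/n)$, confirming the conjecture \cite{Sch,GGK,HKS} that the permanent is asymptotically uniform. This gives a second proof that the limit superior is below $\alpha_q$. Their argument builds on \cite[Corollary~2.4]{HKS}, and their estimate does not imply \eqref{eq:cubic}.

\subsection{General entry distributions}

Over a prime field $\F_p$, the limit in Fact~\ref{fact:det} is unchanged if the entries are independent samples from any fixed non-constant distribution \cite{CRR}. For such matrices and odd $p$, \cite[Theorem~1.4]{HKS} says that every limit point of $\Pr[\per(A)=z]$ is at most $\alpha_p-\delta_p$, for some $\delta_p>0$, and is within $O(p^{-3})$ of $1/p$. Our method also gives a short proof of this result, in a stronger form.

For a distribution $\mu$ on $\F_q$, let $\rho(\mu)$ be the maximum of $|\sum_x\mu(x)\chi(x)|$ over the nontrivial additive characters $\chi$. Then $\rho(\mu)<1$ unless $\mu$ is supported on a coset of a proper additive subgroup. Over a prime field, this excludes only the constant distributions.

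\begin{theorem}\label{thm:general}
Let $q$ be an odd prime power and let $\mu$ be a distribution on $\F_q$ with $\rho(\mu)<1$. There are $C,c>0$, depending only on $\rho(\mu)$, such that if $A\in\F_q^{n\times n}$ has independent $\mu$-distributed entries, then
\[
\Bigl|\Pr[\per(A)=z]-\frac1q\Bigr|\le Ce^{-cn}\qquad\text{for all }z\in\F_q.
\]
\end{theorem}

\begin{remark}
For uniform entries $\rho(\mu)=0$, so Theorem~\ref{thm:general} improves the error $O((\log n)/n)$ of \cite{SYZ} to an exponentially small one. Over non-prime fields, our hypothesis is more restrictive than the one under which Kahn and Koml\'os~\cite{KK} treat the determinant, and we make no claim under theirs.
\end{remark}

\subsection{Overview of the proofs}

Section~\ref{sec:uniform} contains the whole proof of Theorem~\ref{thm:main}. The proof in \cite{HKS} first grows a nonzero subpermanent row by row. It then forms the matrix of $(n-2)\times(n-2)$ subpermanents of the first $n-2$ rows, and shows that this matrix often has rank at least $3$ by applying Markov's inequality and Mantel's theorem to an auxiliary graph. We replace all of these steps by one observation: \emph{if the first row is fixed, then changing one of its entries to zero cannot make the permanent less likely to vanish}. This compares size $n$ directly with size $n-1$, and so reduces the theorem to $n=3$.

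The observation is an instance of a known principle, that deleting lower-order terms from a multi-affine function cannot reduce its bias; see Lovett~\cite[Lemma~2.1]{Lov}. For $n=3$ we use the same $3\times3$ determinant as \cite[Lemma~2.5]{HKS}, filled with entries of $A$ instead of subpermanents.

Section~\ref{sec:general} proves Theorem~\ref{thm:general}, and is not needed for Theorem~\ref{thm:main}. We first replace $\mu$ by a ``lazy'' distribution with nonnegative Fourier coefficients, a device familiar from Kahn, Koml\'os and Szemer\'edi~\cite{KKS}. We then follow the strategy of \cite{SYZ}, from which we take the encoding by products of linear forms, the use of the quadratic map $a\mapsto a^2g$, and the idea of a recurrence for rectangular matrices. In \cite{SYZ} the recurrence comes from counting collisions in a quotient space, at the cost of an error of order $1/n$. Here it comes from setting entries to zero, and the error is exponentially small.

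\section{Proof for uniform entries}\label{sec:uniform}

The permanent is linear in each row and in each column. We combine this with the following fact, which holds because every fibre of a linear map is either empty or a coset of the kernel.

\begin{fact}\label{fact:fibre}
If $L$ is a linear map on $\F_q^m$ and $x\in\F_q^m$ is uniformly random, then $\Pr[L(x)=w]\le\Pr[L(x)=0]$ for every $w$.
\end{fact}

For a uniformly random $A\in\F_q^{n\times n}$, let $P_n=\Pr[\per(A)\ne0]$. For $t\in\F_q^n$, let $P_n(t)$ be the same probability conditioned on the first row of $A$ being $t$.

\begin{lemma}\label{lem:monotone}
For $n\ge2$ and every nonzero $t\in\F_q^n$, we have $P_n(t)\ge P_{n-1}$. Hence $P_n\ge(1-q^{-n})P_{n-1}$.
\end{lemma}

\begin{proof}
We claim that changing an entry $t_j$ to zero cannot increase $P_n(t)$. Fix all columns except the $j$th, and let $x\in\F_q^{n-1}$ be the part of the $j$th column below $t_j$. Then
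\[
\per(A)=ct_j+L(x),
\]
where the scalar $c$ and the linear form $L$ depend only on the other columns. By Fact~\ref{fact:fibre}, this is most likely to vanish when $t_j=0$. Averaging over the other columns proves the claim.

Now keep one nonzero entry of $t$, and change the others to zero one at a time. At the end, $\per(A)$ is a fixed nonzero multiple of the permanent of a uniformly random $(n-1)\times(n-1)$ matrix. So $P_n(t)\ge P_{n-1}$. Finally, the first row is nonzero with probability $1-q^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given the other rows, $\per(A)$ is a linear form in the first row, so it vanishes with probability $1/q$ or $1$. This proves \eqref{eq:lower}.

Lemma~\ref{lem:monotone} says that $P_n/D_n$ is nondecreasing in $n$, and clearly $P_1=D_1$. Consider $n=3$. If $A$ has rows $t,x,y$, then
\[
\per(A)=x\cdot By,\qquad\text{where}\quad
B=\begin{pmatrix}0&t_3&t_2\\ t_3&0&t_1\\ t_2&t_1&0\end{pmatrix}
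\quad\text{and}\quad\det(B)=2t_1t_2t_3.
\]
With probability $(1-q^{-1})^3$ all entries of $t$ are nonzero. In that case $B$ is invertible, as $q$ is odd, so $By$ is uniform in $\F_q^3$ and
\[
P_3(t)=(1-q^{-3})(1-q^{-1})=D_2+q^{-2}(1-q^{-1})^2.
\]
For every other nonzero $t$, Lemma~\ref{lem:monotone} gives $P_3(t)\ge P_2\ge D_2$. Averaging over $t$, we obtain
\begin{equation}\label{eq:three}
P_3\ge D_3+q^{-2}(1-q^{-1})^5.
\end{equation}
For any $n\ge3$ we have $D_n/D_3\ge1-\sum_{i\ge4}q^{-i}\ge1-q^{-1}$, so monotonicity yields
\[
P_n\ge\frac{D_n}{D_3}\,P_3\ge D_n+q^{-2}(1-q^{-1})^6.
\]
Since $1-D_n\le\alpha_q$, this proves \eqref{eq:separation}. In turn \eqref{eq:separation} implies \eqref{eq:cubic}, because $\alpha_q\le\sum_{i\ge1}q^{-i}\le q^{-1}+q^{-2}+2q^{-3}$ and $(1-q^{-1})^6\ge1-6q^{-1}$.
\end{proof}

\begin{remark}
The exact count of Dolinar, Guterman, Kuzma and Orel \cite[Lemma~3.1]{DGKO} shows that \eqref{eq:three} is an equality. The role of Lemma~\ref{lem:monotone} is to show that this advantage of the permanent, present at $n=3$, is never lost.
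\end{remark}

\section{Proof for general entry distributions}\label{sec:general}

We now prove Theorem~\ref{thm:general}. Fix $q$ and $\mu$ as in its statement, and a nontrivial additive character $\chi$ of $\F_q$. Put $\rho=\rho(\mu)$ and $\sigma=(1+2\rho)/3<1$.

\begin{definition}\label{def:lazy}
A \emph{lazy} vector or matrix is generated as follows. Each position is independently declared \emph{active} with probability $1-\rho$. The active positions receive independent uniform elements of $\F_q$, and the others receive zero. For $0\le k<m$, let $Z(k,m)$ be the probability that all $k\times k$ submatrices of a lazy $k\times m$ matrix have zero permanent. (The empty permanent is $1$, so $Z(0,m)=0$.)
\end{definition}

A lazy entry takes each value with positive probability, which is at most $\rho+(1-\rho)/q\le\sigma$. Its distribution is invariant under multiplication by nonzero scalars. Our first lemma reduces the problem to lazy matrices.

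\begin{lemma}\label{lem:swap}
Let $A$ be as in Theorem~\ref{thm:general} and let $A'$ be a lazy $n\times n$ matrix. Then for all $z\in\F_q$,
\[
\Bigl|\Pr[\per(A)=z]-\frac1q\Bigr|\le\E\,\chi(\per(A')).
\]
\end{lemma}

\begin{proof}
By Fourier inversion, $\Pr[\per(A)=z]-1/q=q^{-1}\sum_{h\ne0}\chi(-hz)\,\E\,\chi(h\per(A))$. If $x$ has independent $\mu$-distributed entries, $y$ is lazy, and $v$ is a fixed vector with exactly $d$ nonzero entries, then
\[
|\E\,\chi(v\cdot x)|\le\rho^d=\E\,\chi(v\cdot y)
\]
(with $0^0=1$). Given all rows but one, $h\per(A)$ is a linear form in the remaining row. So replacing a $\mu$-distributed row by an independent lazy row cannot decrease $|\E\,\chi(h\per(A))|$, whatever the distribution of the other rows, and it makes the expectation nonnegative. Replacing all rows in turn gives $|\E\,\chi(h\per(A))|\le\E\,\chi(h\per(A'))$. For $h\ne0$, rescaling a row shows that the right side equals $\E\,\chi(\per(A'))$.
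\end{proof}

Next we record the form that Lemma~\ref{lem:monotone} takes for lazy rectangular matrices. Write $e_1,e_2,\dots$ for the standard basis vectors.

\begin{lemma}\label{lem:column}
Let $1\le w\le k<m$, and consider a lazy $k\times m$ matrix with last column $T$. Let $\mathcal E$ be the event that certain prescribed $k\times k$ submatrices all have zero permanent. Then
\[
\Pr[\mathcal E]\le\Pr[T\text{ has fewer than }w\text{ nonzero entries}]+\Pr[\mathcal E\mid T=e_1+\dots+e_w].
\]
\end{lemma}

\begin{proof}
Let $f(t)=\Pr[\mathcal E\mid T=t]$. Permuting rows, or multiplying them by nonzero scalars, preserves both $\mathcal E$ and the distribution of the matrix. So $f(t)$ depends only on the number of nonzero entries of $t$, and it suffices to show that changing an entry $t_i$ to zero cannot decrease $f(t)$.

Fix all rows except the $i$th, and fix which of the first $m-1$ positions of the $i$th row are active. Let $x$ be the uniformly random vector of entries in these active positions. Every $k\times k$ permanent is linear in the $i$th row, so $\mathcal E$ reads $t_ic+L(x)=0$, for a vector $c$ and a linear map $L$ not depending on $t_i$. Now apply Fact~\ref{fact:fibre} and average.
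\end{proof}

The last ingredient is the following estimate, which is proved in Section~\ref{sec:products}.

\begin{lemma}\label{lem:decay}
There are $K\ge1$ and $\lambda\in(\sigma,1)$, depending only on $\rho$, such that $Z(r-1,r)\le K\lambda^r$ for all $r\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $A'$ be a lazy $n\times n$ matrix, let $M$ consist of its first $n-1$ rows, and let $v_j$ be the permanent of $M$ with the $j$th column deleted. For $0\le r\le n$, put $Y(n,r)=\Pr[v_1=\dots=v_r=0]$. Let $y$ be the last row of $A'$, with active set $J$. Then $\per(A')=v\cdot y$. Given $M$ and $J$, the expectation of $\chi(v\cdot y)$ is $1$ if $v_j=0$ for all $j\in J$, and is $0$ otherwise. By the symmetry between columns,
\begin{equation}\label{eq:bias}
\E\,\chi(\per(A'))=\E\,Y(n,|J|).
\end{equation}

Suppose that $1\le r<n$. If the last column of $M$ is $e_1$, then $v_1,\dots,v_r$ are the corresponding permanents of the matrix obtained from $M$ by deleting the first row and the last column. So Lemma~\ref{lem:column}, with $w=1$, gives $Y(n,r)\le\sigma^{n-1}+Y(n-1,r)$. Since $Y(r,r)=Z(r-1,r)$, iterating and applying Lemma~\ref{lem:decay} shows that for $1\le r\le n$,
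\[
Y(n,r)\le\frac{\sigma^r}{1-\sigma}+Z(r-1,r)\le C\lambda^r,\qquad\text{where }C=\frac1{1-\sigma}+K.
\]
Also $Y(n,0)=1\le C$. By Lemma~\ref{lem:swap} and \eqref{eq:bias},
\[
\Bigl|\Pr[\per(A)=z]-\frac1q\Bigr|\le C\,\E\,\lambda^{|J|}=C\bigl(\rho+(1-\rho)\lambda\bigr)^n.
\]
As $\rho+(1-\rho)\lambda<1$, the theorem follows.
\end{proof}

\subsection{Products of random linear forms}\label{sec:products}

It remains to prove Lemma~\ref{lem:decay}. We work in the commutative algebra
\[
R_m=\F_q[X_1,\dots,X_m]/(X_1^2,\dots,X_m^2),
\]
which has a basis consisting of the monomials $X_S=\prod_{i\in S}X_i$ for $S\subseteq\{1,\dots,m\}$. Identify a vector $a\in\F_q^m$ with the linear form $\sum_ia_iX_i$. In the product of the rows of a $k\times m$ matrix, the coefficient of $X_S$, for $|S|=k$, is the permanent of the submatrix with column set $S$. Thus $Z(k,m)$ is the probability that a product of $k$ independent lazy linear forms is zero in $R_m$.

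We need two inequalities. The first is the lazy version of \cite[Corollary~2.4]{HKS}, and the second takes the place of the recurrence in \cite{SYZ}.

\begin{lemma}\label{lem:recurrence}
Let $\gamma=(1-\sigma)^2$. Then
\begin{align}
Z(k,m)&\le\sigma^{m-k}/(1-\sigma)&&\text{for }0\le k<m,\label{eq:tail}\\
Z(k,m)&\le k\sigma^{k-1}+(1-\gamma)Z(k-1,m-1)+\gamma Z(k-2,m-1)&&\text{for }2\le k<m.\label{eq:recurrence}
\end{align}
\end{lemma}

\begin{proof}
Let $k\ge1$, let $g\in R_m$ be nonzero and homogeneous of degree $k-1$, and let $X_S$ have coefficient $c\ne0$ in $g$. Let $a$ be a lazy linear form. For each of the $m-k+1$ indices $i\notin S$, the coefficient of $X_SX_i$ in $ag$ is $ca_i$ plus a function of $(a_u)_{u\in S}$. Conditioning on $(a_u)_{u\in S}$, we get $\Pr[ag=0]\le\sigma^{m-k+1}$. Hence $Z(k,m)\le Z(k-1,m)+\sigma^{m-k+1}$, and \eqref{eq:tail} follows by summing.

For \eqref{eq:recurrence}, apply Lemma~\ref{lem:column} with $w=2$. The last column has fewer than two nonzero entries with probability at most $k\sigma^{k-1}$. Given that it equals $e_1+e_2$, the product of the rows is
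\[
(X_m+a)(X_m+b)g=X_m(a+b)g+abg,
\]
where $a,b,g\in R_{m-1}$ are independent, $a$ and $b$ are lazy linear forms, and $g$ is now a product of $k-2$ independent lazy linear forms. If this vanishes, then $(a+b)g=0$ and $abg=0$, so $a^2g=0$ and $bg=-ag$. Applying Fact~\ref{fact:fibre} to the map $b\mapsto bg$, with $a$, $g$ and the active set of $b$ fixed, we obtain
\begin{equation}\label{eq:decoupled}
Z(k,m)\le k\sigma^{k-1}+\Pr[a^2g=0\text{ and }bg=0].
\end{equation}

Fix a nonzero outcome of $g$, and let $X_S$ have coefficient $c\ne0$ in $g$. Since $|S|=k-2\le m-3$, there are distinct $i,j\in\{1,\dots,m-1\}\setminus S$. Fix all entries of $a$ except $a_i$ and $a_j$. As $a^2=2\sum_{u<v}a_ua_vX_uX_v$, the coefficient of $X_SX_iX_j$ in $a^2g$ has the form
\[
(2ca_j+\beta_1)a_i+\beta_2a_j+\beta_3
\]
for constants $\beta_1,\beta_2,\beta_3$, and $2c\ne0$ because $q$ is odd. Revealing $a_j$ and then $a_i$, we see that this coefficient is nonzero with probability at least $(1-\sigma)^2=\gamma$. Since $a$ is independent of $(b,g)$, the last probability in \eqref{eq:decoupled} is therefore at most
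\[
\Pr[g=0]+(1-\gamma)\Pr[g\ne0\text{ and }bg=0]=(1-\gamma)\Pr[bg=0]+\gamma\Pr[g=0].
\]
Here $\Pr[bg=0]=Z(k-1,m-1)$ and $\Pr[g=0]=Z(k-2,m-1)$, which proves \eqref{eq:recurrence}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Let $\tau=\sqrt\sigma$. Since $1-\gamma+\gamma\tau<1$, we can choose $\lambda\in(\tau,1)$ so close to $1$ that
\[
\kappa=\frac{1-\gamma}{\lambda}+\frac{\gamma\tau}{\lambda^2}<1.
\]
Choose $K\ge1/(1-\sigma)$ such that $k\tau^k/\sigma\le(1-\kappa)K\lambda^k$ for all $k\ge0$. We show by induction on $k$ that
\[
Z(k,k+s)\le K\lambda^k\tau^s\qquad\text{for all }k\ge0\text{ and }s\ge1.
\]
If $k\le s$, this follows from \eqref{eq:tail}, because $\sigma^s=\tau^{2s}\le\lambda^k\tau^s$. If $k>s$, then $k\ge2$ and $k\sigma^{k-1}\le(k\tau^k/\sigma)\tau^s$. So \eqref{eq:recurrence} and the induction hypothesis give
\[
Z(k,k+s)\le(1-\kappa)K\lambda^k\tau^s+(1-\gamma)K\lambda^{k-1}\tau^s+\gamma K\lambda^{k-2}\tau^{s+1}=K\lambda^k\tau^s.
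\]
This completes the induction. In particular, $Z(r-1,r)\le K\lambda^{r-1}\tau\le K\lambda^r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bas}
L.~A. Bassalygo, \emph{On the number of nonzero permanents over a finite field of odd characteristic}, Probl. Inf. Transm. \textbf{49} (2013), 382--383.

\bibitem{Bud}
M.~V. Budrevich, \emph{The number of matrices with nonzero permanent over a finite field}, J. Math. Sci. (N.Y.) \textbf{232} (2018), 752--759.

\bibitem{BG}
M.~V. Budrevich and A.~E. Guterman, \emph{Permanent has less zeros than determinant over finite fields}, Contemp. Math. \textbf{579} (2012), 33--42.

\bibitem{CRR}
L.~S. Charlap, H.~D. Rees, and D.~P. Robbins, \emph{The asymptotic probability that a random biased matrix is invertible}, Discrete Math. \textbf{82} (1990), 153--163.

\bibitem{DGKO}
G.~Dolinar, A.~E. Guterman, B.~Kuzma, and M.~Orel, \emph{On the P\'olya permanent problem over finite fields}, European J. Combin. \textbf{32} (2011), 116--132; arXiv:1003.1984.

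\bibitem{GGK}
F.~Ghasemi, G.~Gross, and S.~Kopparty, \emph{Permanental rank versus determinantal rank of random matrices over finite fields}, APPROX/RANDOM 2025; arXiv:2512.03221.

\bibitem{HKS}
Z.~Hunter, M.~Kwan, and L.~Sauermann, \emph{Permanents of random matrices over finite fields}, arXiv:2603.15856 (2026).

\bibitem{KK}
J.~Kahn and J.~Koml\'os, \emph{Singularity probabilities for random matrices over finite fields}, Combin. Probab. Comput. \textbf{10} (2001), 137--157.

\bibitem{KKS}
J.~Kahn, J.~Koml\'os, and E.~Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. \textbf{8} (1995), 223--240.

\bibitem{Lov}
S.~Lovett, \emph{The analytic rank of tensors and its applications}, Discrete Anal. (2019), Paper No.~7.

\bibitem{Sch}
D.~Scheinerman, \emph{Fast computation of permanents over $\F_3$ via $\F_2$ arithmetic}, arXiv:2407.20205 (2024).

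\bibitem{SYZ}
S.~Sun, Y.~Yang, and J.~Zeng, \emph{Asymptotic uniformity of permanents of random matrices over finite fields of odd characteristic}, arXiv:2608.06391 (2026).

\end{thebibliography}
\end{document}
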